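\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{ass}{Assumption}
\newtheorem{remark}{Remark}

\title{A Short Proof of Homogenization for Generalized Langevin Equations
with State-Dependent Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the homogenization theorem of Lim and
Wehr for generalized Langevin equations in which the inertial, memory and noise
correlation times go to zero together. The proof applies It\^o's formula and
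Gronwall's inequality to a single function: the squared distance between a
corrected position and the limiting process, plus the cube of a norm of the
momentum. It needs no preliminary moment estimates and no compactness argument.
The coefficients may be unbounded and the spectral condition need not be
uniform. We also show that a hypothesis left implicit in the original
statement cannot be omitted.

\medskip\noindent
\textbf{Keywords:} generalized Langevin equation $\cdot$ small mass limit
$\cdot$ noise-induced drift $\cdot$ Lyapunov function
\end{abstract}

\section{Introduction}

When some variables of a random dynamical system relax much faster than the
others, one expects the slow variables to obey a closed equation of their own
\cite{PS}. The fast variables can leave a trace in that equation, because
quadratic expressions in their fluctuations do not average to zero.

A particle in an inhomogeneous heat bath is a basic example. If the bath
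responds with a delay and exerts a force correlated in time, the particle is
described by a generalized Langevin equation (GLE) \cite{Mori}. Lim and Wehr
\cite[Theorem 2]{LW} identified the limit of such equations when the mass, the
memory time and the correlation time are all proportional to a small parameter.
The limit is an It\^o equation with three noise-induced drift terms. The
analytic difficulty is that the damping matrix of the fast variables depends on
the position and does not dissipate the Euclidean norm. Only its eigenvalues
are under control.

The purpose of this paper is to prove their theorem, restated below as
Theorem~\ref{thm:gle}, by an elementary argument. Earlier proofs of limits of
this kind first estimate the momentum and then use the estimates to study the
position. We treat both at once, with the function
\[
V=|\text{corrected position}-\text{limiting process}|^2+(\text{norm of the momentum})^3 .
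\]
The corrections to the position are the standard ones, and they leave an error
that is cubic in the momentum. The second term of $V$ is dissipated at a cubic
rate and absorbs this error. As a result, while $V$ is small, its drift is at
most $C(V+\sqrt\eps)$, and convergence follows from Gronwall's inequality.

The paper has the following plan. Section~\ref{sec:gle} introduces the
equations and their scaling. Section~\ref{sec:sk} discusses earlier work on the
small mass limit and proves a general theorem about it; all of the analysis is
there. Section~\ref{sec:hom} deduces the theorem of Lim and Wehr by linear
algebra, and Section~\ref{sec:conc} contains final remarks.
Appendix~\ref{app} gives an example concerning the hypotheses, which the proofs
do not use.

\section{Generalized Langevin Equations (GLEs)}\label{sec:gle}

\subsection{The Model}

Following \cite{LW}, let the position $x_t\in\RR^d$ satisfy
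\begin{equation}\label{gle}
m\ddot x_t=F(x_t)-g(x_t)\int_0^t\kappa(t-s)h(x_s)\dot x_s\,ds+\sigma(x_t)\xi_t ,
\end{equation}
where $F,g,h,\sigma$ take values in $\RR^d$, $\RR^{d\times q}$,
$\RR^{q\times d}$ and $\RR^{d\times r}$, respectively. A square matrix is
called \emph{positive stable} if all its eigenvalues have positive real parts,
and $^*$ stands for the conjugate transpose. For $i=1,2$ we fix real matrices:
a positive stable $\Gamma_i\in\RR^{d_i\times d_i}$, a matrix
$\Sigma_i\in\RR^{d_i\times q_i}$, and $M_i=M_i^*>0$, related by
\[
\Gamma_iM_i+M_i\Gamma_i^*=\Sigma_i\Sigma_i^* .
\]
Given $C_1\in\RR^{q\times d_1}$ and $C_2\in\RR^{r\times d_2}$, the memory
kernel is $\kappa(t)=C_1e^{-\Gamma_1t}M_1C_1^*$, and the noise is
$\xi_t=C_2\beta_t$, where $\beta$ is the stationary solution of
$d\beta_t=-\Gamma_2\beta_t\,dt+\Sigma_2\,dW_t$. We write
\[
\tilde\kappa(z)=C_1(zI+\Gamma_1)^{-1}M_1C_1^*,\qquad
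K_i=C_i\Gamma_i^{-1}M_iC_i^*,\qquad \theta(x)=g(x)K_1h(x).
\]

\subsection{Scaling and Statement of the Problem}

Fix $m_0,\tau_\kappa,\tau_\xi>0$, and take the mass, the memory time and the
correlation time to be $m_0\eps$, $\tau_\kappa\eps$ and $\tau_\xi\eps$. With
the memory variable
\[
y^\eps_t=\frac1{\tau_\kappa\eps}\int_0^t
e^{-\Gamma_1(t-s)/(\tau_\kappa\eps)}M_1C_1^*h(x^\eps_s)v^\eps_s\,ds ,
\]
the rescaled equation \eqref{gle} becomes the system
\begin{equation}\label{sys}
\begin{aligned}
dx^\eps_t&=v^\eps_t\,dt,\\
m_0\eps\,dv^\eps_t&=\big[F(x^\eps_t)-g(x^\eps_t)C_1y^\eps_t
   +\sigma(x^\eps_t)C_2\beta^\eps_t\big]\,dt,\\
\tau_\kappa\eps\,dy^\eps_t&=\big[-\Gamma_1y^\eps_t
   +M_1C_1^*h(x^\eps_t)v^\eps_t\big]\,dt,\\
\tau_\xi\eps\,d\beta^\eps_t&=-\Gamma_2\beta^\eps_t\,dt+\Sigma_2\,dW_t .
\end{aligned}
\end{equation}
Here $y^\eps_0=0$, and $\beta^\eps_0$ is centered Gaussian with covariance
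$M_2/(\tau_\xi\eps)$. The system in \cite{LW} also carries the time integrals
of $y^\eps$ and $\beta^\eps$, which do not affect the other variables.
Throughout, $W$ is a Wiener process on a filtered probability space
$(\Omega,\mathcal F,\mathcal F_t,\PP)$ satisfying the usual conditions, initial
data are $\mathcal F_0$-measurable, and $T<\infty$ is arbitrary. The problem is
to find the pathwise limit of $x^\eps$ on $[0,T]$ as $\eps\to0$.

\section{The Smoluchowski--Kramers Limit via One Lyapunov Function}\label{sec:sk}

Let $\Pi$ be a constant $d\times n$ matrix, and let
$(x^\eps_t,p^\eps_t)\in\RR^d\times\RR^n$ solve
\begin{equation}\label{sk}
dx^\eps_t=\frac1\eps\,\Pi p^\eps_t\,dt,\qquad
dp^\eps_t=\Big[f(x^\eps_t)-\frac1\eps\,\gamma(x^\eps_t)p^\eps_t\Big]dt
+\Sigma(x^\eps_t)\,dW_t ,
\end{equation}
with real coefficients $f$, $\gamma$, $\Sigma$ defined on $\RR^d$. For $\Pi=I$
this is the Langevin equation of a particle with mass $\eps$ and momentum
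$p^\eps$.

When $\gamma+\gamma^*$ is positive definite, the limit $\eps\to0$ was
established in \cite{HMVW} through a convergence theorem for stochastic
integrals and in \cite{BW} through moment estimates. Unbounded coefficients
were treated by localization in \cite{HHV}. The recent papers \cite{CFX}, on
colored noise, and \cite{LXYZ}, on fluctuations, also assume that the symmetric
part of the friction is positive definite. The general results of \cite{XZ}
concern laws and require nondegenerate noise in the fast variables. Neither
condition holds for the fast variables of \eqref{sys}.

Uniformly positive stable $\gamma$ is the subject of \cite[Theorem 1]{LW},
which was extended in \cite{LWL}. The proof outlined in \cite{LW} bounds the
momentum by freezing $\gamma$ in a variation of constants formula, for masses
below a random threshold. It then estimates integrals against products of
momenta and concludes by the methods of \cite{BW}. The system \eqref{sk} also
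fits the theory of Katzenberger \cite{Kat}, in which a large drift forces a
semimartingale onto a manifold, here $\{p=0\}$. That theory combines a Lyapunov
function, the limit map of the fast flow, and weak convergence of stochastic
integrals. We use none of these theorems; the ideas we borrow are listed in
Remark~\ref{rem:credit}.

\medskip
\noindent\textbf{Notation.} Repeated indices are summed,
$\partial_l=\partial/\partial x_l$, and $|\cdot|$ is the Euclidean norm of a
vector or the Frobenius norm of a matrix. If $\gamma$ is positive stable, the
\emph{Lyapunov equation} $\gamma^*Y+Y\gamma=N$ is solved by
\begin{equation}\label{lyap}
Y=\int_0^\infty e^{-s\gamma^*}Ne^{-s\gamma}\,ds .
\end{equation}
The linear map $Y\mapsto\gamma^*Y+Y\gamma$ is thus onto, and hence bijective.
So the solution is unique and, by Cramer's rule, it is a smooth function of
$(\gamma,N)$. The same holds with $\gamma$ and $\gamma^*$ exchanged.

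\begin{ass}\label{a1}
The function $\gamma$ is $C^2$, and $f$ and $\Sigma$ are locally Lipschitz.
\end{ass}

\begin{ass}\label{a2}
The matrix $\gamma(x)$ is positive stable for each $x\in\RR^d$.
\end{ass}

\begin{ass}\label{a3}
The initial position $x^\eps_0=x_0$ does not depend on $\eps$, and
$p^\eps_0\to0$ in probability as $\eps\to0$.
\end{ass}

\begin{ass}\label{a4}
The solutions of \eqref{sk} and of \eqref{sklim} below do not explode on
$[0,T]$.
\end{ass}

\begin{theorem}\label{thm:sk}
Suppose that Assumptions~\ref{a1}--\ref{a4} hold. Let $A=\Pi\gamma^{-1}$, let
$J=J^*$ solve
\begin{equation}\label{J}
\gamma J+J\gamma^*=\Sigma\Sigma^* ,
\end{equation}
and put $S_i=(\partial_lA_{ij})(J\Pi^*)_{jl}$ and $b=Af+S$. Let $X$ solve
\begin{equation}\label{sklim}
dX_t=b(X_t)\,dt+(A\Sigma)(X_t)\,dW_t,\qquad X_0=x_0 .
\end{equation}
Then $\sup_{t\le T}\big(|x^\eps_t-X_t|+|p^\eps_t|\big)\to0$ in probability as
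$\eps\to0$.
\end{theorem}

Note that $b$ and $A\Sigma$ are locally Lipschitz. The case $\Pi=I$ contains
\cite[Theorem 1]{LW}.

\subsection{Two Auxiliary Functions}

Call $\psi(x,p)$ \emph{admissible} if $\psi$, $\nabla_x\psi$, $\nabla_p\psi$
and $\nabla_p^2\psi$ are continuous. Since $x^\eps$ has finite variation,
It\^o's formula \cite[Ch.~IV, \S3]{RY} applies to such functions. Along
solutions of \eqref{sk} it reads
$d\psi=\LL\psi\,dt+(\nabla_p\psi)\Sigma\,dW$, where
\[
\LL\psi=\frac1\eps\big(\Pi p\cdot\nabla_x\psi-\gamma p\cdot\nabla_p\psi\big)
+f\cdot\nabla_p\psi+\frac12\tr\big(\Sigma\Sigma^*\nabla_p^2\psi\big).
\]

\begin{lemma}\label{lem}
There are admissible functions $\phi:\RR^d\times\RR^n\to\RR^d$ and
$U:\RR^d\times\RR^n\to[0,\infty)$ with the following property. For every $R>0$
there are $c,C>0$ such that, for $|x|\le R+1$, $|p|\le1$ and all $\eps>0$,
\begin{align}
|\phi-x|+|\nabla_p\phi-A|&\le C|p|, &
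|\LL\phi-b|&\le C|p|+C\,\frac{|p|^3}\eps, \label{phi}\\
c|p|^3\le U&\le C|p|^3, &
\LL U&\le C|p|+(C|p|-c)\,\frac{|p|^3}\eps. \label{U}
\end{align}
\end{lemma}

\begin{proof}
For $i=1,\dots,d$ let $N_i$ be the $n\times n$ matrix with entries
$(N_i)_{jk}=(\partial_lA_{ij})\Pi_{lk}$. Define $Q_i(x)$ and $P(x)$ by
\[
\gamma^*Q_i+Q_i\gamma=N_i,\qquad \gamma^*P+P\gamma=I .
\]
These are $C^1$ functions of $x$, and $P=P^*>0$ by \eqref{lyap}. Set
\[
\phi_i=x_i+(Ap)_i+p^*Q_ip,\qquad U=(p^*Pp)^{3/2}.
\]
The function $\phi$ is admissible, and the first bound in \eqref{phi} is
immediate. Using $A\gamma=\Pi$ and the equation for $Q_i$, we find
\begin{align*}
\LL x_i&=\eps^{-1}(\Pi p)_i,\\
\LL(Ap)_i&=-\eps^{-1}(\Pi p)_i+\eps^{-1}p^*N_ip+(Af)_i,\\
\LL(p^*Q_ip)&=-\eps^{-1}p^*N_ip+\tr(Q_i\Sigma\Sigma^*)
+f^*(Q_i+Q_i^*)p+\eps^{-1}(\Pi p)_l\,p^*(\partial_lQ_i)p .
\end{align*}
By \eqref{J},
\[
\tr(Q_i\Sigma\Sigma^*)=\tr\big((Q_i\gamma+\gamma^*Q_i)J\big)=\tr(N_iJ)=S_i .
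\]
The three lines therefore add up to $b_i$ plus the last two terms of the third
line. This gives the second bound in \eqref{phi}.

On the ball $|x|\le R+1$, compactness gives $c|p|^2\le p^*Pp\le C|p|^2$, and
with it the first part of \eqref{U}. By homogeneity in $p$, the derivatives
$\nabla_xU$, $\nabla_pU$ and $\nabla_p^2U$ are $O(|p|^3)$, $O(|p|^2)$ and
$O(|p|)$, respectively. In particular they extend continuously to $p=0$, so $U$
is admissible. Moreover,
\[
\gamma p\cdot\nabla_pU=\tfrac32(p^*Pp)^{1/2}\,p^*(\gamma^*P+P\gamma)p
=\tfrac32(p^*Pp)^{1/2}|p|^2\ge c|p|^3 .
\]
Inserting these bounds in the formula for $\LL$ completes the proof of
\eqref{U}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sk}}

We drop the superscript $\eps$ and consider the processes
\[
Z=\phi(x,p)-X,\qquad V=|Z|^2+U(x,p),\qquad \rho=|x-X|+|p| .
\]
Fix $R>0$. The constants $c,C>0$ may change from line to line, and depend only
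on $R$ and on the coefficients.

\medskip
\noindent\emph{Step 1: the drift of $V$.} Suppose that $|X|\le R$ and
$\rho\le1$, so that Lemma~\ref{lem} applies. It gives $|Z|\le C\rho$ and
$\rho\le|Z|+C|p|$. Since $Z$ and $p$ are bounded, it follows that
\begin{equation}\label{comp}
c\rho^3\le V\le C\rho^2,\qquad \rho^2\le C(V+|p|).
\end{equation}
By It\^o's formula, $dV=\Lambda\,dt+(2Z^*D+(\nabla_pU)\Sigma(x))\,dW$, where
\[
D=(\nabla_p\phi)\Sigma(x)-(A\Sigma)(X),\qquad
\Lambda=2Z\cdot\big(\LL\phi-b(X)\big)+|D|^2+\LL U .
\]
By \eqref{phi} and the local Lipschitz property of $b$ and $A\Sigma$, we have
$|D|\le C\rho$ and $|\LL\phi-b(X)|\le C\rho+C|p|^3/\eps$. Together with
\eqref{U} and \eqref{comp}, this yields
\begin{equation}\label{pre}
\Lambda\le CV+C|p|+(C\rho-c)\,\frac{|p|^3}\eps .
\end{equation}
Choose $\delta_R\in(0,1]$ so that $C\delta_R\le c/2$ for the constants in
\eqref{pre}. The maximum of $Cs-cs^3/(2\eps)$ over $s\ge0$ is a constant
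multiple of $\sqrt\eps$. Hence
\begin{equation}\label{key}
\Lambda\le C\big(V+\sqrt\eps\,\big)\qquad
\text{whenever } |X|\le R \text{ and } \rho\le\delta_R .
\end{equation}

\medskip
\noindent\emph{Step 2: stopping.} Let $0<\delta\le\delta_R$, and define
\[
\tau=T\wedge\inf\{t:\rho_t\ge\delta\text{ or }|X_t|\ge R\},\qquad
G=\{|p_0|<\delta,\ |X_0|<R\}\in\mathcal F_0 .
\]
Recall that $\rho_0=|p_0|$. On $G$, the bounds \eqref{comp} and \eqref{key}
hold up to time $\tau$, and the integrand of the stochastic integral in $dV$ is
bounded up to that time. So the bounded function $u(t)=\EE[V_{t\wedge\tau};G]$
satisfies $u(t)\le u(0)+C\int_0^t(u(s)+\sqrt\eps\,)\,ds$. By Gronwall's
inequality, \eqref{comp} and Assumption~\ref{a3},
\[
u(T)\le e^{CT}\big(u(0)+\sqrt\eps\,\big)
\le e^{CT}\big(C\,\EE[|p_0|^2\wedge1]+\sqrt\eps\,\big)\longrightarrow0
\qquad(\eps\to0).
\]
If $\sup_{t\le T}\rho_t\ge\delta$ while $\sup_{t\le T}|X_t|<R$ and
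$|p_0|<\delta$, then $G$ occurs and $\rho_\tau=\delta$, so that
$V_\tau\ge c\delta^3$. Markov's inequality gives
\[
\PP\Big(\sup_{t\le T}\rho_t\ge\delta\Big)\le
\PP\Big(\sup_{t\le T}|X_t|\ge R\Big)+\PP(|p_0|\ge\delta)+\frac{u(T)}{c\delta^3}.
\]
Given $\eta>0$, take $\delta=\eta\wedge\delta_R$. Then
\[
\limsup_{\eps\to0}\PP\Big(\sup_{t\le T}\rho_t\ge\eta\Big)
\le\PP\Big(\sup_{t\le T}|X_t|\ge R\Big).
\]
The right-hand side tends to zero as $R\to\infty$, because $X$ does not
explode. \qed

\begin{remark}\label{rem:credit}
The two ingredients of $V$ have a long history.
\begin{itemize}
\item[(i)] The function $\phi$ is a perturbed test function in the sense of
\cite{Kus}. Its linear term encodes the integration by parts used in
\cite{HMVW,LW}. The same quadratic corrector, with the same trace identity,
appears in \cite{LXYZ}. One can also view $\phi$ as the second-order expansion
in $p$ of the limit map of \cite{Kat}; see \cite{PR} for such expansions.
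\item[(ii)] State-dependent forms such as $p^*P(x)p$, and sums of a slow and a
fast Lyapunov function, are standard in the stability theory of slowly varying
and singularly perturbed ordinary differential equations \cite{Kha}.
\end{itemize}
What we have not found in the literature is their combination in the single
inequality \eqref{key}. The degree three of $U$ serves two purposes. The
dissipation $|p|^3/\eps$ has the same order as the error left by $\phi$, and
that error enters $\Lambda$ with the small factor $|Z|$. Also, the It\^o term
in $\LL U$ is $O(|p|)$, whereas for a quadratic form it would be of order one.
\end{remark}

\section{Homogenization of the GLEs}\label{sec:hom}

We return to the system \eqref{sys}. The limiting drift is expressed through
matrices $J_{11}=J_{11}^*\in\RR^{d\times d}$,
$J_{12}=J_{21}^*\in\RR^{d\times d_1}$, $J_{13}=J_{31}^*\in\RR^{d\times d_2}$,
$J_{22}=J_{22}^*\in\RR^{d_1\times d_1}$ and $J_{23}\in\RR^{d_1\times d_2}$,
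defined at each $x$ by the five equations of \cite{LW}:
\begin{equation}\label{five}
\begin{aligned}
gC_1J_{12}^*+J_{12}C_1^*g^*&=\sigma C_2J_{13}^*+J_{13}C_2^*\sigma^*,\\
m_0J_{11}h^*C_1M_1+\tau_\kappa\sigma C_2J_{23}^*
   &=\tau_\kappa gC_1J_{22}+m_0J_{12}\Gamma_1^*,\\
\tau_\xi gC_1J_{23}+m_0J_{13}\Gamma_2^*&=\sigma C_2M_2,\\
M_1C_1^*hJ_{12}+J_{12}^*h^*C_1M_1&=\Gamma_1J_{22}+J_{22}\Gamma_1^*,\\
\tau_\xi M_1C_1^*hJ_{13}&=\tau_\xi\Gamma_1J_{23}+\tau_\kappa J_{23}\Gamma_2^* .
\end{aligned}
\end{equation}

\begin{ass}\label{b1}
The functions $g,h,\sigma$ are $C^2$, and $F$ is locally Lipschitz.
\end{ass}

\begin{ass}\label{b2}
The random variables $x^\eps_0=x_0$ and $v^\eps_0=v_0$ do not depend on $\eps$.
\end{ass}

\begin{ass}\label{b3}
The limiting equation \eqref{lim} below is well defined: at each $x$, the
matrix $\theta$ is invertible and the system \eqref{five} determines
$J_{11},J_{21},J_{31}$. The solutions of \eqref{sys} and \eqref{lim} do not
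explode on $[0,T]$.
\end{ass}

\begin{theorem}[Lim and Wehr]\label{thm:gle}
Suppose that Assumptions~\ref{b1}--\ref{b3} hold, and that
\[
B_\lambda(x)=I+\frac{g(x)\tilde\kappa(\lambda\tau_\kappa)h(x)}{\lambda m_0}
\]
is invertible for all $x\in\RR^d$ and all $\lambda\in\CC$ with $\re\lambda>0$.
Let $X$ solve the It\^o equation
\begin{equation}\label{lim}
dX_t=\big(S^{(1)}+S^{(2)}+S^{(3)}+\theta^{-1}F\big)(X_t)\,dt
+(\theta^{-1}\sigma)(X_t)\,C_2\Gamma_2^{-1}\Sigma_2\,dW_t
\end{equation}
with $X_0=x_0$, where
\begin{align*}
S^{(1)}_i&=m_0\,\partial_l\big[(\theta^{-1})_{ij}\big]\,(J_{11})_{jl},\\
S^{(2)}_i&=-\tau_\kappa\,\partial_l\big[(\theta^{-1}g)_{ij}\big]\,
   (C_1\Gamma_1^{-1}J_{21})_{jl},\\
S^{(3)}_i&=\tau_\xi\,\partial_l\big[(\theta^{-1}\sigma)_{ij}\big]\,
   (C_2\Gamma_2^{-1}J_{31})_{jl}.
\end{align*}
Then $\sup_{t\le T}|x^\eps_t-X_t|\to0$ in probability as $\eps\to0$.
\end{theorem}

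\begin{remark}\label{rem:hyp}
In \cite{LW} it is assumed in addition that the coefficients and their
derivatives are bounded, that the initial data have all moments, and that
$K_1,K_2$ are invertible. We do not need these conditions. The first sentence
of Assumption~\ref{b3} is implicit in \cite{LW}: the statement there uses
$\theta^{-1}$ and defines the drift by \eqref{five}, and the proof obtains
\eqref{five} from a uniquely solvable Lyapunov equation. We spell it out
because it does not follow from the condition on $B_\lambda$, which permits
purely imaginary eigenvalues of the damping matrix. Without it the conclusion
can fail, as Appendix~\ref{app} shows.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:gle}]
With $p^\eps=\eps\,(v^\eps,y^\eps,\beta^\eps)$ and $\Pi=[\,I\ \ 0\ \ 0\,]$, the
system \eqref{sys} takes the form \eqref{sk}, where
\[
\gamma=\begin{bmatrix}
0&gC_1/m_0&-\sigma C_2/m_0\\
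-M_1C_1^*h/\tau_\kappa&\Gamma_1/\tau_\kappa&0\\
0&0&\Gamma_2/\tau_\xi\end{bmatrix},\qquad
f=\begin{bmatrix}F/m_0\\0\\0\end{bmatrix},\qquad
\Sigma=\begin{bmatrix}0\\0\\\Sigma_2/\tau_\xi\end{bmatrix}.
\]
Assumption~\ref{a1} is clear. Assumption~\ref{a3} holds because $\eps v_0\to0$,
$y^\eps_0=0$ and $\EE|\eps\beta^\eps_0|^2=\eps\tr M_2/\tau_\xi$.

Write \eqref{J} in blocks, for a symmetric matrix $J$. The $(3,3)$ block is
equivalent to $J_{33}=M_2/\tau_\xi$. With this value, the blocks $(1,1)$,
$(1,2)$, $(1,3)$, $(2,2)$, $(2,3)$ are the equations \eqref{five}, in that
order. So solutions of \eqref{five} correspond to symmetric solutions of
\eqref{J}.

To verify Assumption~\ref{a2}, fix $x$ and suppose that $\gamma w=-\lambda w$
with $\re\lambda\ge0$ and $w=(w_1,w_2,w_3)\ne0$. Since $\Gamma_2$ and
$\Gamma_1$ are positive stable, the third and second block rows give
\[
w_3=0,\qquad w_2=(\lambda\tau_\kappa I+\Gamma_1)^{-1}M_1C_1^*hw_1 .
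\]
Thus $w_1\ne0$, and the first row reads
$(\lambda m_0I+g\tilde\kappa(\lambda\tau_\kappa)h)w_1=0$. If $\re\lambda>0$,
this contradicts the invertibility of $B_\lambda$. If $\re\lambda=0$, the real
symmetric matrix $H=\re(ww^*)$ satisfies $\gamma H+H\gamma^*=0$ and
$\tr H_{11}=|w_1|^2>0$. Adding $H$ to a solution of \eqref{J} then gives a
solution with a different $J_{11}$, contrary to Assumption~\ref{b3}. Hence
$\gamma(x)$ is positive stable.

Finally,
\[
A=\Pi\gamma^{-1}=\theta^{-1}\big[\,m_0I\quad
-\tau_\kappa gC_1\Gamma_1^{-1}\quad \tau_\xi\sigma C_2\Gamma_2^{-1}\,\big],
\]
as one checks by multiplying on the right by $\gamma$. Therefore
$Af=\theta^{-1}F$ and $A\Sigma=\theta^{-1}\sigma C_2\Gamma_2^{-1}\Sigma_2$. The
blocks of $J\Pi^*$ are $J_{11},J_{21},J_{31}$, so
$S=S^{(1)}+S^{(2)}+S^{(3)}$. Thus \eqref{sklim} is the equation \eqref{lim},
Assumption~\ref{a4} follows from Assumption~\ref{b3}, and
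Theorem~\ref{thm:sk} applies.
\end{proof}

\section{Conclusions and Final Remarks}\label{sec:conc}

The theorem of Lim and Wehr rests on the drift inequality \eqref{key}, whose
proof uses only It\^o's formula and Lyapunov equations. Since the argument is
local, the damping matrix has to be positive stable at each point, but not
uniformly so. This is useful for the GLE, whose hypotheses give no uniform
spectral bound. The stopping argument yields convergence in probability, as in
\cite{LW}. We make no claim about convergence of moments or optimal rates.

\begin{thebibliography}{99}

\bibitem{BW} Birrell, J., Wehr, J.: Homogenization of dissipative, noisy,
Hamiltonian dynamics. Stochastic Process. Appl. \textbf{128}, 2367--2403 (2018)

\bibitem{CFX} Cerrai, S., Flandoli, F., Xie, M.: The inertial It\^o drift and
its applications to particle collision. arXiv:2605.13518 (2026)

\bibitem{HHV} Herzog, D.P., Hottovy, S., Volpe, G.: The small-mass limit for
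Langevin dynamics with unbounded coefficients and positive friction.
J. Stat. Phys. \textbf{163}, 659--673 (2016)

\bibitem{HMVW} Hottovy, S., McDaniel, A., Volpe, G., Wehr, J.: The
Smoluchowski--Kramers limit of stochastic differential equations with arbitrary
state-dependent friction. Comm. Math. Phys. \textbf{336}, 1259--1283 (2015)

\bibitem{Kat} Katzenberger, G.S.: Solutions of a stochastic differential
equation forced onto a manifold by a large drift. Ann. Probab. \textbf{19},
1587--1628 (1991)

\bibitem{Kha} Khalil, H.K.: Nonlinear Systems, 3rd edn. Prentice Hall (2002)

\bibitem{Kus} Kushner, H.J.: Approximation and Weak Convergence Methods for
Random Processes, with Applications to Stochastic Systems Theory. MIT Press
(1984)

\bibitem{LXYZ} Li, Y., Xie, L., Yang, L., Zhang, Q.: Central limit theorem for
the Smoluchowski--Kramers approximation. arXiv:2610.30835 (2026)

\bibitem{LW} Lim, S.H., Wehr, J.: Homogenization for a class of generalized
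Langevin equations with an application to thermophoresis. arXiv:1704.00134
(2017)

\bibitem{LWL} Lim, S.H., Wehr, J., Lewenstein, M.: Homogenization for
generalized Langevin equations with applications to anomalous diffusion.
arXiv:1902.06496 (2019)

\bibitem{Mori} Mori, H.: Transport, collective motion, and Brownian motion.
Progr. Theoret. Phys. \textbf{33}, 423--455 (1965)

\bibitem{PR} Parsons, T.L., Rogers, T.: Dimension reduction for stochastic
dynamical systems forced onto a manifold by large drift: a constructive
approach with examples from theoretical biology. arXiv:1510.07031 (2015)

\bibitem{PS} Pavliotis, G.A., Stuart, A.M.: Multiscale Methods. Springer (2008)

\bibitem{RY} Revuz, D., Yor, M.: Continuous Martingales and Brownian Motion,
3rd edn. Springer (1999)

\bibitem{XZ} Xie, L., Zhang, X.: Uniform-in-time diffusion approximations for
multiscale stochastic systems. arXiv:2604.00692 (2026)

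\end{thebibliography}

\appendix
\section{An Example with Purely Imaginary Eigenvalues}\label{app}

We show that Theorem~\ref{thm:gle} is false if \eqref{five} is only required to
have a solution, even under the additional conditions listed in
Remark~\ref{rem:hyp}.

Let all dimensions equal $4$, and take $\Gamma_i=M_i=C_i=h=I$,
$\Sigma_i=\sqrt2\,I$, $m_0=\tau_\kappa=\tau_\xi=1$, $F=0$ and $\sigma=0$.
Identify $\RR^4$ with $\CC^2$, and let
\[
g=\begin{bmatrix}1-i&1\\0&1-i\end{bmatrix},\qquad x_0=0,\qquad v_0=(0,1).
\]
Then $K_1=K_2=I$, and $\theta=g$ is invertible. As a real matrix, $g$ has the
eigenvalues $1\pm i$. Since
\[
\lambda^2+\lambda+1-i=(\lambda-i)(\lambda+1+i),
\]
the matrix $B_\lambda=I+g/(\lambda^2+\lambda)$ is singular only at
$\lambda=\pm i$ and $\lambda=-1\pm i$. In particular it is invertible for
$\re\lambda>0$. The zero matrices solve \eqref{five}. The coefficients are
constant, so every solution of \eqref{five} gives $S^{(k)}=0$, and \eqref{lim}
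gives $X\equiv0$.

On the other hand, $x^\eps_t=\eps z(t/\eps)$, where $z$ is the position for
$\eps=1$. The Laplace transform of $z$ is
$\lambda^{-1}(1+\lambda)\big((\lambda^2+\lambda)I+g\big)^{-1}v_0$, whose first
component equals
\[
-\frac{1+\lambda}{\lambda(\lambda-i)^2(\lambda+1+i)^2}.
\]
By partial fractions, $z_1(s)=\alpha se^{is}+O(1)$ for $s\ge0$, with
$|\alpha|=\sqrt2/5$. The first component of $x^\eps_t$ is therefore
$\alpha te^{it/\eps}+O(\eps)$, which does not tend to zero for any $t>0$.

\end{document}
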